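# Recurrence of open quantum walks: beyond the trichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardet, Bernard and Pautrat proved a recurrence trichotomy for irreducible open quantum walks whose sites are all finite-dimensional. We classify the behaviour at the finite-dimensional sites of an arbitrary walk, and at arbitrary sites of an irreducible walk. We then decide which alternative occurs for every homogeneous walk with a finite-dimensional coin, on any countable group and with no irreducibility or moment assumption. The question reduces to the recurrence of finitely many explicit classical random walks.

## 1. Setting and previous results

Let $V$ be the vertex set of a countable directed multigraph. Each site $i$ carries a separable Hilbert space $\mathfrak h_i\ne0$. Each edge $e:i\to j$ carries an operator $L_e:\mathfrak h_i\to\mathfrak h_j$, with $\sum_{e\text{ from }i}L_e^*L_e=1$. The open quantum walks of [BBP] are the case of one edge per ordered pair of sites.

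For a path $\pi=(e_1,\dots,e_n)$ put $L_\pi=L_{e_n}\cdots L_{e_1}$. A *start* is a pair $(i,\rho)$, where $\rho$ is a state on $\mathfrak h_i$. Under $\mathbb P_{i,\rho}$, the walk begins with $\pi$ with probability $\operatorname{Tr}L_\pi\rho L_\pi^*$. Its position $x_n$ is then the endpoint of $\pi$, and its state $\rho_n$ is $L_\pi\rho L_\pi^*$ normalized. The pair $(x_n,\rho_n)$ is a Markov chain. Put
$$N_j(n)=\#\{1\le k\le n:x_k=j\},\qquad n_j=N_j(\infty),\qquad t_j=\inf\{n\ge1:x_n=j\}.$$

An *observable* is a bounded family $X=(X_i)$ of self-adjoint operators. The observable $1_j$ is the identity at $j$ and zero elsewhere. Define
$$(TX)_i=\sum_j\sum_{e:i\to j}L_e^*X_jL_e .$$
We call $X$ *harmonic* if $TX=X$, and *superharmonic* if $TX\le X$.

An *enclosure* is a family $K=(K_i)$ of closed subspaces with $L_eK_i\subset K_j$ for all $e:i\to j$. The walk restricts to $K$, and compression to $K$ intertwines $T$ with the operator of the restricted walk. The projection $p_K$ satisfies $Tp_K\ge p_K$, so $T^np_K$ increases to a harmonic observable $A(K)$, the *absorption operator* of [CG]. Put $V(K)=\{i:K_i\neq0\}$. The walk is *irreducible* if its only enclosures are the two trivial ones.

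**The trichotomy.** Theorem 3.1 of [BBP] assumes that the walk is irreducible and that every $\mathfrak h_i$ is finite-dimensional. It states that exactly one of the following holds.

1. $\mathbb E_{i,\rho}n_j=\infty$ and $\mathbb P_{i,\rho}(t_j<\infty)=1$ for all $i,j,\rho$.
2. All $\mathbb E_{i,\rho}n_j$ are finite, and all $\mathbb P_{j,\rho}(t_j<\infty)$ are less than $1$.
3. All $\mathbb E_{i,\rho}n_j$ are finite, but $\mathbb P_{j,\rho}(t_j<\infty)=1$ for some $j$ and some, necessarily non-faithful, $\rho$.

The arXiv version states the inequality in case 2 for all pairs of sites. The biased walk on $\mathbb Z$ shows that it must be read as above.

**Other known results.**

- The trichotomy was carried over to continuous time in [BBPP].
- For reducible walks, one-way implications between sure return and infinite mean occupation appear in [BBP, CGL].
- Transient and recurrent subspaces of general quantum Markov semigroups are constructed in [FR, GK]. The positive recurrent part is an orthogonal sum of minimal enclosures [CP].
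- Inside the recurrent part, the orthogonal complement of an enclosure is an enclosure [CG, Theorem 9]. However, the null recurrent part may contain no minimal enclosure [Gi]. Harmonic observables are described by absorption operators in [Gi], assuming that the recurrent part absorbs all the mass.
- For homogeneous nearest-neighbour walks on $\mathbb Z$, Jacq and Lardizabal [JL] give recurrence criteria for irreducible walks and for two-dimensional coins.
- Loebens [Lo] treats reducible non-lazy nearest-neighbour walks on $\mathbb Z$ and $\mathbb Z^2$. He also treats lazy walks on $\mathbb Z$ whose coin is two-dimensional or has a unique invariant state. He leaves the general lazy reducible case open.

## 2. Results

### Arbitrary walks

Let $F=\{j:\dim\mathfrak h_j<\infty\}$ and $\mathrm{Rec}=\bigcup_{j\in F}\{n_j=\infty\}$. A *recurrent class* is a minimal nonzero enclosure $K$ for which some $j\in F$ satisfies $n_j=\infty$ almost surely from every start in $K$. Let $R$ be the closed span of all recurrent classes. An event is *invariant* if it is unchanged by deleting the first step of the path.

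**Theorem 1.** *Consider any open quantum walk. Let $j\in F$ and $d=\dim\mathfrak h_j$.*

**(a)** *There are $C<\infty$ and $\theta<1$ such that $\mathbb P_{i,\rho}(k\le n_j<\infty)\le C\theta^k$ for all $i,\rho,k$. For each start,*
$$\mathbb E_{i,\rho}n_j=\infty\iff\mathbb P_{i,\rho}(n_j=\infty)>0\iff p_RL_\pi\rho\ne0\text{ for some path }\pi:i\to j .$$

**(b)** *If $\mathbb P_{j,\rho}(n_j\ge d)=1$, then $\mathbb P_{j,\rho}(n_j=\infty)=1$.*

**(c)** *$R$ is an orthogonal sum of at most countably many recurrent classes $K^\alpha$. An invariant event $B$ has the same probability $\varepsilon_\alpha(B)\in\{0,1\}$ from all starts in $K^\alpha$. For every start,*
$$\mathbb P_{i,\rho}(B\cap\mathrm{Rec})=\sum_\alpha\varepsilon_\alpha(B)\operatorname{Tr}\rho A(K^\alpha)_i. \tag{1}$$

**(d)** *There are constants $m^\alpha_v\in[0,\infty]$, positive exactly for $v\in V(K^\alpha)$ and finite for $v\in F$, with the following property. Almost surely on $\mathrm{Rec}$, there is an $\alpha$ such that the set of sites visited infinitely often is $V(K^\alpha)$ and*
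$$N_v(n)/N_w(n)\to m_v^\alpha/m_w^\alpha\qquad(v\in V,\ w\in F\cap V(K^\alpha)).$$
*Moreover, $\mathbb P_{i,\rho}(n_j=\infty)=\sum_{\alpha:\,j\in V(K^\alpha)}\operatorname{Tr}\rho A(K^\alpha)_i$.*

The classes may be null recurrent, may contain infinite-dimensional sites, and need not absorb all the mass.

### Irreducible walks in any dimension

**Theorem 2.** *In an irreducible walk, each site $j$ has exactly one of five types.*

- **I.** *$n_j=\infty$ almost surely, from every start.*
- **II.** *$0<\mathbb P(n_j=\infty)<1$, from every start.*
- **III.** *$n_j<\infty$ almost surely and $\mathbb E n_j=\infty$, from every start.*
- **IV.** *$n_j<\infty$ almost surely from every start. Its mean is finite for a dense set of pure states at each site, but infinite for some state at $j$.*
- **V.** *$\sup_{i,\rho}\mathbb P_{i,\rho}(n_j\ge k)$ decays exponentially in $k$.*

*If one finite-dimensional site is not of type V, then all sites are of type I.*

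*At a finite-dimensional site $j$ of type V, no faithful state returns almost surely, and*
$$b_j:=\max\{k:\mathbb P_{j,\rho}(n_j\ge k)=1\text{ for some }\rho\}\le\dim\mathfrak h_j-1 .$$

*These statements are sharp. All five types occur together in one irreducible walk, and every value $0\le b_j\le\dim\mathfrak h_j-1$ occurs.*

When $F=V$ this contains the trichotomy. Case 1 is type I. Cases 2 and 3 are type V, according to whether all $b_j$ vanish.

### Deciding the alternative

Call a family $(\tau_i)$ of nonzero positive trace-class operators *excessive* if $\sum_i\sum_{e:i\to j}L_e\tau_iL_e^*\le\tau_j$ for all $j$. Put $\hat\tau_i=\tau_i/\operatorname{Tr}\tau_i$, and define a classical Markov chain on $V$ by $q(i,j)=\mathbb P_{i,\hat\tau_i}(x_1=j)$.

**Theorem 3.** *Let the dimensions be arbitrary and let $(\tau_i)$ be excessive. Suppose there are $\ell\ge1$ and $\epsilon>0$ such that*
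$$\sum_{\pi:i\to i,\ 1\le|\pi|\le\ell}L_\pi\rho L_\pi^*\ \ge\ \epsilon\,\hat\tau_i\qquad\text{for every start }(i,\rho). \tag{2}$$
*Then, with $C=2+2\ell^3/\epsilon$,*
$$C^{-1}\le\frac{\sum_{n\ge0}r^n\,\mathbb P_{i,\hat\tau_i}(x_n=i)}{\sum_{n\ge0}r^nq^n(i,i)}\le C\qquad(i\in V,\ 0<r<1).$$
*If the walk is also irreducible, then all sites are of type I when $q$ is recurrent, and all are of type V when $q$ is transient.*

For homogeneous walks no hypothesis like (2) is needed. Let $G$ be a countable group with identity $o$. A *coin* is a countable family of $d\times d$ matrices $L_a$ with $\sum_aL_a^*L_a=1$, together with steps $g_a\in G$. The homogeneous walk has an edge $x\to g_ax$ carrying $L_a$ for every $x$ and $a$. Put $\mathcal L(\rho)=\sum_aL_a\rho L_a^*$.

Call the coin *minimal* if the $L_a$ have no nontrivial common invariant subspace. This is weaker than irreducibility of the walk. A minimal coin has a faithful state $\tau=\mathcal L(\tau)$, because the support of an invariant state is an invariant subspace.

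We attach a probability measure $\mu$ on $G$ to each minimal coin. Give the letter $L_a$ degree $g_a$ and the letter $L_a^*$ degree $g_a^{-1}$. The degree of a word is the ordered product of the degrees of its letters. Let $\mathfrak B_g\subset M_d(\mathbb C)$ be the span of the words of degree $g$.

The space $\mathfrak B_o$ is a unital $*$-algebra. Let $z_1,\dots,z_m$ be its minimal central projections. By minimality, for each $c$ there is a word $w_c$ with $z_cw_cz_1\ne0$. Take $w_1$ to be the empty word, let $u_c$ be the degree of $w_c$, and set
$$\mu=\sum_{a,c,c'}\operatorname{Tr}\big(\tau z_cL_a^*z_{c'}L_a\big)\,\delta_{u_{c'}^{-1}g_au_c}. \tag{3}$$
The coefficients sum to $1$. They are nonnegative because $L_a^*z_{c'}L_a\in\mathfrak B_o$ commutes with $z_c$.

If the walk is irreducible, its loops act irreducibly on $\mathbb C^d$. Then $m=1$, and
$$\mu=\sum_a\operatorname{Tr}(L_a\tau L_a^*)\,\delta_{g_a}. \tag{4}$$

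For an arbitrary coin, the span of the minimal common invariant subspaces is an orthogonal sum $\bigoplus_\beta\mathfrak k^\beta$ of such subspaces. This well-known fact is also Theorem 1(c) for a one-site walk. Let $\tau^\beta$ and $\mu^\beta$ be the state and measure attached to the coin restricted to $\mathfrak k^\beta$.

**Theorem 4.**

**(a)** *For a minimal coin there is $C<\infty$ such that*
$$C^{-1}\le\frac{\sum_{n\ge0}r^n\,\mathbb P_{o,\tau}(x_n=o)}{\sum_{n\ge0}r^n\mu^{*n}(o)}\le C\qquad(0<r<1).$$
*In particular, an irreducible homogeneous walk is recurrent (of type I) if and only if the classical walk with independent steps of law (4) is recurrent.*

**(b)** *For an arbitrary coin, let $p_0$ project onto the sum of those $\mathfrak k^\beta$ for which $\mu^\beta$ is recurrent. Then $R_x=\operatorname{ran}p_0$ for all $x$. Consequently,*
$$\mathbb P_{x,\rho}(\mathrm{Rec})=\lim_n\operatorname{Tr}p_0\mathcal L^n(\rho),$$
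*and $\mathbb E_{x,\rho}n_y=\infty$ if and only if $p_0L_\pi\rho\ne0$ for some path $\pi:x\to y$.*

**Corollary 5.**

1. *A finitely generated group carries a recurrent irreducible homogeneous walk with a finite-dimensional coin if and only if it is virtually $\{0\}$, $\mathbb Z$ or $\mathbb Z^2$.*
2. *An irreducible homogeneous walk on $\mathbb Z^D$ is recurrent if and only if*
$$\int_{[-\pi,\pi]^D}\operatorname{Re}\Big(1-\sum_a\operatorname{Tr}(L_a\tau L_a^*)e^{i\xi\cdot g_a}\Big)^{-1}d\xi=\infty .$$
3. *Take any coin with finitely many steps, and let $H^\beta$ be the group generated by $\operatorname{supp}\mu^\beta$. Then $\mu^\beta$ is recurrent if and only if $H^\beta$ is virtually $\mathbb Z^k$ with $k\le2$ and every homomorphism $H^\beta\to\mathbb R$ has $\mu^\beta$-mean zero. On $\mathbb Z^D$ this reads*
$$\operatorname{rank}H^\beta\le2\quad\text{and}\quad\sum_ag_a\operatorname{Tr}(L_a\tau^\beta L_a^*)=0 .$$

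Part 3 and Theorem 4(b) settle the lazy reducible case left open in [Lo], in every lattice dimension.

The offsets $u_c$ in (3) cannot be omitted. A six-state cyclic coin taking the steps $e_1,e_2,e_3,-e_1,-e_2,-e_3$ in turn is minimal and recurrent. For it, formula (4) would give the transient simple random walk on $\mathbb Z^3$.

## 3. Proof of Theorem 1

For every event $B$ there is an observable $0\le Q(B)\le1$ with $\mathbb P_{i,\rho}(B)=\operatorname{Tr}\rho\,Q(B)_i$. This is clear for cylinders and extends by the monotone class theorem. We use three facts.

- **(F1)** If $X$ is harmonic (superharmonic), then $\operatorname{Tr}\rho_nX_{x_n}$ is a bounded martingale (supermartingale).
- **(F2)** If $B$ is invariant, then $Q(B)$ is harmonic and $\operatorname{Tr}\rho_nQ(B)_{x_n}\to\mathbf 1_B$ almost surely. This follows from the Markov property and Lévy's zero–one law.
- **(F3)** If $X\ge0$ is superharmonic, then $\ker X$ is an enclosure. Indeed, $\langle\varphi,X_i\varphi\rangle\ge\langle L_e\varphi,X_jL_e\varphi\rangle$ for $e:i\to j$.

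For a site $j$, let $\Phi(\rho)=\sum L_\pi\rho L_\pi^*$, summed over the first-return loops at $j$. Then $\mathbb P_{j,\rho}(n_j\ge k)=\operatorname{Tr}\Phi^k(\rho)$.

**Step 1: the tail bound in (a).** Put $Z=Q(n_j<\infty)$. For every $\rho$,
$$\operatorname{Tr}\rho\,\Phi^{*k}(Z_j)=\mathbb P_{j,\rho}(k\le n_j<\infty)\longrightarrow0 .$$
In finite dimension, an orbit of a linear map that tends to zero does so exponentially fast. Other starts are handled by the strong Markov property at $t_j$. The first equivalence in (a) follows.

**Step 2: proof of (b).** Let $S_k=\ker(1-\Phi^{*k}(1))$. Then $\mathbb P_{j,\rho}(n_j\ge k)=1$ exactly when $\operatorname{supp}\rho\subset S_k$. The $S_k$ decrease from $S_0=\mathfrak h_j$. The identity
$$1-\Phi^{*(k+1)}(1)=(1-\Phi^*(1))+\Phi^*(1-\Phi^{*k}(1))$$
gives
$$S_{k+1}=\{\varphi\in S_1:L_\pi\varphi\in S_k\text{ for all first-return loops }\pi\}.$$
So the sequence is constant as soon as two consecutive terms agree. Its dimension drops at most $d$ times, hence $S_k=S_d$ for all $k\ge d$.

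**Step 3: if $j\in F$ and $\sigma=\Phi(\sigma)$ is a state, there is a recurrent class $K$ with $0\ne K_j\subset\operatorname{supp}\sigma$.**

Since $L_\pi\sigma L_\pi^*\le\sigma$ for first-return loops, $\operatorname{supp}\sigma$ is invariant under all loops at $j$. Choose a minimal nonzero loop-invariant subspace $S\subset\operatorname{supp}\sigma$, and let $K$ be the enclosure it generates. Then $K_j=S$.

We have $\operatorname{Tr}\Phi^k(\sigma)=1$ for all $k$, so $S\subset\ker Z_j$. By (F3), $K\subset\ker Z$. Thus $n_j=\infty$ almost surely from every start in $K$.

Any nonzero enclosure $K'\subset K$ therefore has $K'_j\ne0$. Minimality of $S$ gives $K'_j=S$, and so $K'=K$.

**Step 4: a superharmonic observable has scalar compression to every recurrent class $K$.**

Restrict the walk to $K$, and let $X$ be the compression. Let $j$ be as in the definition of a recurrent class, and let $\lambda$ be the least eigenvalue of $X_j$. Optional stopping at $t_j$ gives $\operatorname{Tr}\rho X_i\ge\lambda$ for every start in $K$. So $X-\lambda$ is positive and superharmonic, with nonzero kernel. By (F3) and minimality, $X=\lambda$.

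Apply this to $Q(B)$ for an invariant event $B$. The probability of $B$ is constant over starts in $K$, and by (F2) it is $0$ or $1$.

**Step 5: trajectories in a recurrent class.**

Keep $K$ and $j$ as in Step 4. On $K_j$ the map $\Phi$ preserves the trace, so it has an invariant state $\sigma$. Under $\mathbb P_{j,\sigma}$, the successive excursions from $j$ form a stationary sequence. Let $m_v\in[0,\infty]$ be the mean number of visits to $v$ in one excursion.

By Birkhoff's theorem and monotone interpolation between return times, $N_v(n)/N_j(n)$ converges almost surely to a variable of mean $m_v$. On $\{n_j=\infty\}$ this limit is shift-invariant. By Step 4, it equals $m_v$ almost surely from every start in $K$.

If $m_v=0$, then $v$ is almost surely never visited under $\mathbb P_{j,\sigma}$. Since $\operatorname{supp}\sigma$ generates $K$, this means $K_v=0$. Conversely, $K_v=0$ implies $m_v=0$. The set of sites visited infinitely often is therefore $V(K)$.

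Any $w\in F\cap V(K)$ can now replace $j$ in this argument. So $N_j/N_w$ has a positive limit, and $m_w<\infty$.

**Step 6: orthogonal decomposition.** This step is close to [CG, Theorem 9], and we give a direct argument.

Choose a maximal family of mutually orthogonal recurrent classes $K^\alpha$. It is at most countable by separability. Let $p$ be the projection onto their sum, and let $K$ be any recurrent class. The observable $p^\perp$ is superharmonic, so its compression to $K$ is a scalar $c$. For $\varphi\in K_i$,
$$\sum_e\|p^\perp L_e\varphi\|^2=c\|\varphi\|^2=\|p^\perp\varphi\|^2=\sum_e\|L_ep^\perp\varphi\|^2 .$$
Since $p^\perp L_e=p^\perp L_ep^\perp$, each term on the left is at most the corresponding term on the right. Equality forces $p^\perp L_e\varphi=L_ep^\perp\varphi$.

If $c>0$, then $c^{-1/2}p^\perp$ is an isometry on $K$ intertwining all the $L_e$. Its image is a recurrent class orthogonal to every $K^\alpha$, contradicting maximality. Hence $c=0$ for every $K$, and $p=p_R$.

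**Step 7: for $j\in F$ and every start,**
$$\mathbb E\sum_{n\ge1}\mathbf 1_{\{x_n=j\}}\operatorname{Tr}\rho_np_j^\perp<\infty. \tag{5}$$

Put $s=p_j^\perp$ and $\Psi(\rho)=s\Phi(s\rho s)s$. Since $R$ is an enclosure, $s\Phi^k(\rho)s=\Psi^k(s\rho s)$. The left side of (5) thus equals $\sum_{k\ge0}\operatorname{Tr}\Psi^k(s\rho's)$, where $\rho'=\mathbb E[\rho_{t_j};t_j<\infty]$. It suffices to show that the contraction $\Psi$ has spectral radius less than $1$.

The spectral radius of a positive map on a matrix algebra is an eigenvalue with a positive eigenvector [EHK]. If it were $1$, there would be a state $\sigma=s\sigma s=s\Phi(\sigma)s$. Since $\Phi(\sigma)\ge0$ has trace at most $1$, this forces $\Phi(\sigma)=\sigma$. Step 3 would then give a recurrent class with $0\ne K_j\perp R_j$, contradicting the definition of $R$.

**Step 8: proof of (1).**

Let $Q=Q(B\cap\mathrm{Rec})$. Its compression to $K^\alpha$ is $\varepsilon_\alpha(B)\in\{0,1\}$. Since $0\le Q\le1$, it follows that $Qp_{K^\alpha}=\varepsilon_\alpha(B)p_{K^\alpha}$. Writing $p'=\sum_\alpha\varepsilon_\alpha(B)p_{K^\alpha}$, we get $0\le Q-p'\le p^\perp$.

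The observables $T^n(Q-p')$ decrease to the harmonic observable
$$W=Q-\sum_\alpha\varepsilon_\alpha(B)A(K^\alpha),$$
which satisfies $0\le W\le Q$ and $W\le p^\perp$.

The bounded martingale $\operatorname{Tr}\rho_nW_{x_n}$ converges. Off $\mathrm{Rec}$ its limit is $0$, by (F2) and $W\le Q$. On $\{n_j=\infty\}$ with $j\in F$, it tends to $0$ along the visits to $j$, by (5) and $W\le p^\perp$. So the limit vanishes almost surely from every start, and $W=0$. This proves (c).

**Step 9: conclusion.**

Let $B_\alpha$ be the invariant event described in (d) for the index $\alpha$. Step 5 gives $\varepsilon_\alpha(B_\alpha)=1$. Applying (1) to the complement of $\bigcup_\alpha B_\alpha$, and then to $\{n_j=\infty\}$, proves (d).

Suppose $p_RL_\pi\rho\ne0$ for some $\pi:i\to j$. With positive probability, the walk reaches $j$ in a state giving positive weight to some $K^\alpha_j$. By (d) and $A(K^\alpha)\ge p_{K^\alpha}$, we get $\mathbb P_{i,\rho}(n_j=\infty)>0$. If there is no such path, the sum in (5) equals $n_j$, so $\mathbb E_{i,\rho}n_j<\infty$. This completes (a). ∎

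## 4. Proof of Theorem 2

**Classification.** Apply (F3) to $Q=Q(n_j=\infty)$ and to $1-Q$. By irreducibility, either $Q=1$ (type I), or both operators are injective (type II), or $Q=0$.

Suppose $Q=0$. As in [FR] and [BBP, Proposition 3.9], the subspaces
$$\Big\{\varphi\in\mathfrak h_i:\sum_{\pi:i\to j}\|L_\pi\varphi\|^2<\infty\Big\}$$
are mapped into one another by the $L_e$. Their closures form an enclosure, so they are all zero or all dense. The first case is type III.

In the second case, either we have type IV or $\mathbb E_{j,\rho}n_j<\infty$ for all $\rho$. In the latter situation $M=\sup_\rho\mathbb E_{j,\rho}n_j$ is finite. Otherwise, mixing states of mean at least $2^k$ with weights $2^{-k}$ would give a state of infinite mean. By Markov's inequality, $\operatorname{Tr}\Phi^k(\rho)\le\frac12$ for all states $\rho$ once $k>2M$. Iterating gives type V.

**Finite-dimensional sites.** If $j\in F$ is not of type V, Theorem 1(a) gives $R\ne0$. By irreducibility the whole space is a recurrent class, and Step 5 shows that every site has type I.

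If $j\in F$ has type V, the bound on $b_j$ is Theorem 1(b). A faithful state returning almost surely would give $S_1=S_0$ in Step 2, and hence $n_j=\infty$ almost surely.

**Sharpness.** Take an irreducible Markov chain with kernel $P$, and partition its states into blocks. Regard each block $S$ as a site with space $\ell^2(S)$, and use the edge operators $\sqrt{P(s,s')}\,|s'\rangle\langle s|$. This walk is irreducible. Its position is the block containing the chain, started from the diagonal of $\rho$. Inserting a one-dimensional site in the middle of each edge removes multiple edges without changing the visit counts. So the following examples also exist in the exact setting of [BBP].

*The values of $b_j$.* Fix $0\le b\le d-1$ and use the states $1,2,\dots$. From $s\le b$, move to $s+1$. From $s>b$, move to $1$ with probability $2^{-s}$, and otherwise to $s+1$ or $s+d$ with equal probabilities. Let $j$ be the block $\{1,\dots,d\}$.

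From every $s>b$, the chain has positive probability of never visiting this block again. So $j$ has type V and $b_j=b$, attained from the state $1$.

*The five types.* Start with the walk on $\mathbb Z$ that steps away from $0$ with probability $2/3$, towards $0$ with probability $1/3$, and symmetrically from $0$. Attach two extra states $y_n,y_n'$ to each $n\ge1$. From $n$, enter each of them with probability $4^{-n}$, and otherwise take the usual step. The chain stays at $y_n$ for a geometric time of mean $4^n$, and at $y_n'$ for a geometric time of mean $2^n$. It then returns to $n$.

The chain tends to $+\infty$ or $-\infty$, each with positive probability. From $n\ge1$, the probability of never returning to $n$ is at least $1/6$. Hence $n$ has at most $6$ expected visits from any start, and the extra states are entered only finitely often. The blocks are as follows.

- The even integers have type I.
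- The negative odd integers have type II.
- The block $\{y_n:n\ge1\}$ has type III, since $\sum4^{-n}4^n=\infty$.
- The block $\{y'_n:n\ge1\}$ has type IV. Its mean occupation is finite from each state, since $\sum4^{-n}2^n<\infty$, but is at least $2^n-1$ from $y_n'$.
- Each positive odd integer, as a singleton, has type V. ∎

## 5. A comparison lemma and the proof of Theorem 3

The following lemma needs no reversibility. It is in the spirit of Dirichlet-form comparisons for non-reversible chains, such as those in [GL].

**Lemma 6.** *Let $T$ be a contraction on a real Hilbert space, and put $\mathcal E(X)=\langle X,(1-T)X\rangle$. Let $\Pi$ be an orthogonal projection. Suppose that for some $\kappa\ge1$,*
$$\|X-\Pi X\|^2\le\kappa\,\mathcal E(X)\quad\text{for all }X. \tag{6}$$
*For $0\ne f\in\operatorname{ran}\Pi$ and $0<r<1$, put*
$$g=\langle f,(1-rT)^{-1}f\rangle,\qquad\gamma=\langle f,(1-r\Pi T\Pi)^{-1}f\rangle .$$
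*Then $g,\gamma>0$ and $g/\gamma+\gamma/g\le2+2\kappa$.*

*Proof.* Write $\dagger$ for the Hilbert-space adjoint. Put $M=1-rT$ and
$$a(X)=\langle X,MX\rangle=(1-r)\|X\|^2+r\mathcal E(X).$$
Then $\|X-\Pi X\|^2\le\kappa\,a(X)$. Expanding the square and using $\|rT^\dagger\|\le1$ gives $\|M^\dagger X\|^2\le2a(X)$.

Let $X=M^{-1}f$ and $Y=(1-r\Pi T^\dagger\Pi)^{-1}f$. Then $Y\in\operatorname{ran}\Pi$ and $\Pi M^\dagger Y=f$. Hence $g=a(X)>0$ and $\gamma=\langle Y,f\rangle=a(Y)>0$. Moreover,
$$\gamma=\langle M^\dagger Y,X\rangle=g+\langle M^\dagger Y,X-\Pi X\rangle .$$
By Cauchy–Schwarz, $(\gamma-g)^2\le2\kappa\gamma g$. ∎

**The Hilbert space.** Given an excessive family, write $\tau(X)=\sum_i\operatorname{Tr}\tau_iX_i$. Equip the observables satisfying $\tau(X^2)<\infty$ with
$$\langle X,Y\rangle=\operatorname{Re}\tau(XY),$$
divide out the null vectors, and complete.

Kadison's inequality [Ka] states that $S(X)^2\le\|S(1)\|\,S(X^2)$ for a positive linear map $S$ and self-adjoint $X$. Since $\tau\circ T\le\tau$ on positive observables, $T$ is a contraction on this Hilbert space.

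**Proof of Theorem 3.** The map $(\Pi X)_i=(\operatorname{Tr}\hat\tau_iX_i)\,1$ is the orthogonal projection onto the scalar observables, and $\Pi T\Pi$ acts on them as $q$. Thus
$$\langle1_i,T^n1_i\rangle=(\operatorname{Tr}\tau_i)\,\mathbb P_{i,\hat\tau_i}(x_n=i),\qquad\langle1_i,(\Pi T\Pi)^n1_i\rangle=(\operatorname{Tr}\tau_i)\,q^n(i,i).$$
By Lemma 6, the comparison will follow from (6) with $\kappa=\ell^3/\epsilon$.

Put $\bar T=\ell^{-1}\sum_{n=1}^\ell T^n$ and $\eta=\epsilon/\ell$. Taking traces in (2) shows that $\eta\le1$. By (2), the map $S=\bar T-\eta\Pi$ is positive. Also $S(1)=1-\eta$, and $\tau(S(X^2))\le(1-\eta)\tau(X^2)$. Kadison's inequality gives $\|SX\|\le(1-\eta)\|X\|$. Therefore
$$\eta\|X-\Pi X\|^2\le\langle X,(1-\bar T)X\rangle .$$

As in Lemma 6, both $\|(1-T)X\|^2$ and $\|(1-T^\dagger)X\|^2$ are at most $2\mathcal E(X)$. Since $\|T^{\dagger k}X-X\|\le k\|(1-T^\dagger)X\|$,
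$$\langle X,(1-T^n)X\rangle=\sum_{k<n}\langle T^{\dagger k}X,(1-T)X\rangle\le\sum_{k<n}(1+2k)\,\mathcal E(X)=n^2\mathcal E(X).$$
This proves (6) with $\kappa=\ell^2/\eta=\ell^3/\epsilon$.

Now suppose the walk is irreducible. The supports of the $\tau_i$ form an enclosure, so each $\tau_i$ is faithful and $q$ is irreducible. Fix $i$, and put
$$U=\sum_{n\ge0}r^nT^n1_i,\qquad g_r=\operatorname{Tr}\hat\tau_iU_i .$$
By the strong Markov property, the operator norm $\|U\|_\infty$ equals $\|U_i\|_\infty$. Also $U\le\ell+\bar TU$. Evaluating this inequality at $i$ gives $\|U\|_\infty\le\ell+\eta g_r+(1-\eta)\|U\|_\infty$, that is,
$$\|U\|_\infty\le\ell/\eta+g_r .$$

If $q$ is transient, $g_r$ stays bounded as $r\uparrow1$. Then $\mathbb En_i$ is bounded over all starts, so $i$ has type V.

If $q$ is recurrent, $g_r\to\infty$. Stopping at the $k$-th return gives
$$g_r\le k+\mathbb P_{i,\hat\tau_i}(n_i\ge k)\,(\ell/\eta+g_r).$$
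Hence $\mathbb P_{i,\hat\tau_i}(n_i\ge k)=1$ for every $k$. By Theorem 2, $i$ has type I. ∎

## 6. Homogeneous walks

### Proof of Theorem 4(a)

The constant family $\tau_x=\tau$ is excessive. Choose $\lambda>0$ with $\tau\ge\lambda1$. In the Hilbert space of Section 5, let $\mathcal K$ be the closed subspace of observables with values in $\mathfrak B_o$. It is $T$-invariant because $L_a^*\mathfrak B_oL_a\subset\mathfrak B_o$. We work in $\mathcal K$, and write $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

**The energy controls every word.** For $g\in G$ and $w\in\mathfrak B_g$, put
$$(\partial_{g,w}X)_x=X_{gx}w-wX_x .$$
Expanding the squares, and using $\mathcal L(\tau)=\tau$ and $\sum_aL_a^*L_a=1$, gives
$$\sum_{x,a}\|(\partial_{g_a,L_a}X)_x\,\tau^{1/2}\|_2^2=2\|X\|^2-2\langle X,TX\rangle=2\mathcal E(X). \tag{7}$$
A symmetric version of this identity appears in [BBP, Section 8].

We claim that for each $g$ and each $w\in\mathfrak B_g$,
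$$\sum_x\|(\partial_{g,w}X)_x\|_2^2\le C_{g,w}\,\mathcal E(X). \tag{8}$$
For the letters $L_a$, this follows from (7) and $\tau\ge\lambda1$. It passes to adjoints and products by
$$(\partial_{g^{-1},w^*}X)_{gx}=-(\partial_{g,w}X)_x^*,$$
$$(\partial_{gh,ww'}X)_x=(\partial_{g,w}X)_{hx}\,w'+w\,(\partial_{h,w'}X)_x .$$
It also passes to linear combinations of words of the same degree. This proves (8).

**The classical subspace.** For $y\in G$, let
$$\Theta^y=\sum_cz_c1_{u_cy}\in\mathcal K ,$$
where $z_c1_x$ is the observable equal to $z_c$ at $x$ and zero elsewhere. The $\Theta^y$ are orthonormal. Let $\Pi$ project onto their closed span. We have
$$\langle\Theta^y,T\Theta^{y'}\rangle=\sum_{a,c,c':\ g_au_cy=u_{c'}y'}\operatorname{Tr}(\tau z_cL_a^*z_{c'}L_a)=\mu(y'y^{-1}).$$
So on $\operatorname{ran}\Pi$, the operator $\Pi T\Pi$ is the transition operator of the random walk with step law $\mu$.

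**Verification of (6).** Put $v_c=z_cw_cz_1$, a nonzero element of $\mathfrak B_{u_c}$. Let $(b_l)$ be a basis of $\mathfrak B_o$. On the self-adjoint part of $\mathfrak B_o$, define
$$\mathcal D(Y)=\sum_l\|[Y,b_l]\|_2^2+\sum_c\|[Y,v_c]\|_2^2 .$$
If $\mathcal D(Y)=0$, then $Y$ is central, say $Y=\sum_ct_cz_c$. The relations $[Y,v_c]=0$ then give $t_c=t_1$. So $\mathcal D$ vanishes exactly on the scalars. By finite dimensionality, there is $C_1$ with
$$\min_{t\in\mathbb R}\operatorname{Tr}\tau(Y-t)^2\le C_1\mathcal D(Y).$$

For $X\in\mathcal K$, put $\tilde X_y=\sum_cz_cX_{u_cy}$. Since the $z_c$ are central, $X\mapsto\tilde X$ is an isometry of $\mathcal K$. It sends $\Theta^y$ to $1_y$. Hence
$$\|X-\Pi X\|^2=\sum_y\min_t\operatorname{Tr}\tau(\tilde X_y-t)^2\le C_1\sum_y\mathcal D(\tilde X_y).$$
Centrality also gives
$$\sum_y\|[\tilde X_y,b_l]\|_2^2=\sum_x\|(\partial_{o,b_l}X)_x\|_2^2,\qquad[\tilde X_y,v_c]=(\partial_{u_c,v_c}X)_y .$$
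Thus (8) implies (6), and Lemma 6 applies.

**Comparison at a site.** Put
$$\Gamma(f,f')=\langle f,(1-rT)^{-1}f'\rangle,\qquad\gamma_r=\sum_nr^n\mu^{*n}(o),\qquad C_2=2+2\kappa .$$
If $f$ and $f'$ take positive values in the centre of $\mathfrak B_o$, then $f_x(T^nf')_x\ge0$. So on such observables, $\Gamma$ is nonnegative and increasing in each argument.

Let $f=\sum_c\Theta^{u_c^{-1}}$, so that $1_o\le f$. Every entry of the discounted Green kernel of $\mu$ is at most $\gamma_r$. By Lemma 6,
$$\Gamma(1_o,1_o)\le\Gamma(f,f)\le C_2m^2\gamma_r .$$

For the reverse bound, note that $\Gamma(1_x,1_y)=\sum_nr^n\mathbb P_{x,\tau}(x_n=y)$, and that every state satisfies $\rho\le\lambda^{-1}\tau$. The strong Markov property and homogeneity therefore give $\Gamma(1_x,1_y)\le\lambda^{-1}\Gamma(1_o,1_o)$. Since $\Theta^o\le\sum_c1_{u_c}$, Lemma 6 yields
$$\gamma_r\le C_2\Gamma(\Theta^o,\Theta^o)\le C_2m^2\lambda^{-1}\Gamma(1_o,1_o).$$
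This proves the comparison. The statement for irreducible walks follows by letting $r\uparrow1$ and using Theorem 2. ∎

### Proof of Theorem 4(b)

Right translations permute the recurrent classes. So $R_x=R_o$ for all $x$, and $R_o$ is invariant under every $L_a$. In the same way, for the walk restricted to $\mathfrak k^\beta$, the span of the recurrent classes is either zero or everything.

If $\mu^\beta$ is recurrent, part (a) and Theorem 1(a) show that this span is nonzero. Hence $\mathfrak k^\beta\subset R_o$.

If $\mu^\beta$ is transient, part (a) and the faithfulness of $\tau^\beta$ show that $\mathrm{Rec}$ has probability zero from every state on $\mathfrak k^\beta$. Thus $Q(\mathrm{Rec})_o$ is $0$ on $\mathfrak k^\beta$. It is the identity on $R_o$, so $\mathfrak k^\beta\perp R_o$.

It remains to show that $R_o\subset\bigoplus_\beta\mathfrak k^\beta$. Let $s$ project onto the orthogonal complement of this sum. Formula (1), for the one-site walk with loops $L_a$, gives $\mathcal L^{*n}(s)\to0$. The constant observable $s$ is superharmonic, so by Step 4 its compression to any recurrent class is a scalar $c$. The compression of $T^ns=\mathcal L^{*n}(s)$ is the same scalar, so $c=0$.

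Hence $R_o=\operatorname{ran}p_0$. The two consequences follow from (1) and Theorem 1(a). ∎

### Proof of Corollary 5

We use three classical theorems.

- A finitely generated group carrying a recurrent irreducible random walk is virtually $\mathbb Z^k$ with $k\le2$, and simple random walk on such a group is recurrent (Varopoulos; see [Wo, Theorem 3.24]).
- A measure $\mu$ whose support generates $\mathbb Z^D$ is recurrent if and only if $\int\operatorname{Re}(1-\hat\mu)^{-1}=\infty$ [Sp, §8].
- A centred walk with finite variance on $\mathbb Z^k$, $k\le2$, is recurrent [Sp, §8].

For an irreducible quantum walk, the measure (4) defines an irreducible classical walk, since $\tau$ is faithful. Parts 1 and 2 therefore follow from Theorem 4(a).

For part 3, write $\mu=\mu^\beta$ and $H=H^\beta$. A recurrent walk returns from every point it can reach, so a recurrent $\mu$ is irreducible on $H$. Necessity follows from Varopoulos's theorem and the law of large numbers.

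For sufficiency, let $N\cong\mathbb Z^k$ have finite index in $H$. Fix left coset representatives, including $o$. For $h\in H$ and a representative $t$, write $ht=t'\nu(h,t)$ with $t'$ a representative and $\nu(h,t)\in N$.

The coset of the walk is an irreducible, doubly stochastic finite Markov chain. Each coset is therefore visited once on average between returns to $N$. Observed at these returns, the walk is a random walk on $N$ whose step has exponential tails and mean
$$\sum_h\mu(h)\sum_t\nu(h,t).$$
The map $h\mapsto\sum_t\nu(h,t)$ is the transfer homomorphism $H\to\mathbb Z^k$. So this mean is zero by hypothesis, and the walk is recurrent.

Finally, let $G=\mathbb Z^D$. The $c$-marginal and the $c'$-marginal of the weights in (3) both equal $(\operatorname{Tr}\tau z_c)_c$. The offsets therefore cancel, and $\mu^\beta$ has mean $\sum_ag_a\operatorname{Tr}(L_a\tau^\beta L_a^*)$. Every homomorphism $H\to\mathbb R$ extends to a linear functional on $\mathbb R^D$, which gives the stated criterion. ∎

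## References

- [BBP] I. Bardet, D. Bernard, Y. Pautrat, *Passage times, exit times and Dirichlet problems for open quantum walks*, J. Stat. Phys. 167 (2017); arXiv:1610.06772.
- [BBPP] I. Bardet, H. Bringuier, Y. Pautrat, C. Pellegrini, *Recurrence and transience of continuous-time open quantum walks*, arXiv:1803.03436.
- [CG] R. Carbone, F. Girotti, *Absorption in invariant domains for semigroups of quantum channels*, Ann. Henri Poincaré 22 (2021).
- [CGL] S. L. Carvalho, L. F. Guidi, C. F. Lardizabal, *Site recurrence of open and unitary quantum walks on the line*, arXiv:1607.07218.
- [CP] R. Carbone, Y. Pautrat, *Open quantum random walks: reducibility, period, ergodic properties*, Ann. Henri Poincaré 17 (2016).
- [EHK] D. E. Evans, R. Høegh-Krohn, *Spectral properties of positive maps on C\*-algebras*, J. London Math. Soc. 17 (1978).
- [FR] F. Fagnola, R. Rebolledo, *Transience and recurrence of quantum Markov semigroups*, Probab. Theory Related Fields 126 (2003).
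- [Gi] F. Girotti, *Absorption and fixed points for semigroups of quantum channels*, arXiv:2204.12987.
- [GK] A. Gärtner, B. Kümmerer, *A coherent approach to recurrence and transience for quantum Markov operators*, arXiv:1211.6876.
- [GL] A. Gaudillière, C. Landim, *A Dirichlet principle for non reversible Markov chains and some recurrence theorems*, arXiv:1111.2445.
- [JL] T. S. Jacq, C. F. Lardizabal, *Homogeneous open quantum walks on the line: criteria for site recurrence and absorption*, arXiv:2010.03085.
- [Ka] R. V. Kadison, *A generalized Schwarz inequality and algebraic invariants for operator algebras*, Ann. of Math. 56 (1952).
- [Lo] N. Loebens, *Recurrence criteria for reducible homogeneous open quantum walks on the line and on the grid*, arXiv:2501.01249.
- [Sp] F. Spitzer, *Principles of Random Walk*, 2nd ed., Springer, 1976.
- [Wo] W. Woess, *Random Walks on Infinite Graphs and Groups*, Cambridge University Press, 2000.
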